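# Creating subsonic and standing gap-acoustic solitons with inter-fiber coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a fiber Bragg grating coupled to a non-Bragg fiber can be loaded with gap-acoustic solitons of arbitrarily small velocity. Without phonon viscosity, two pulses sent through a short coupler launch an exact soliton, with no optical radiation in the grating, at velocities down to three times the speed of sound. With viscosity, a detuned auxiliary beam cancels the sound sent after the soliton by the coupler. This gives subsonic solitons and, to any prescribed accuracy, standing ones, complete with their density profiles. All results are analytical.

---

Slow light in room-temperature solids is a long-standing goal. Gap solitons in fiber Bragg gratings (FBGs) can in principle move at any speed below the group velocity $v_g$ [1], and they have been observed at $0.16c$ [2]. Slow solitons compress the glass by electrostriction and become gap-acoustic solitons (GASs) [3]. Simulations indicate that subsonic GASs escape an instability that affects slow supersonic ones [3,4], so the subsonic range is of special interest.

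Proposed routes to slow solitons include: (1) apodized or chirped gratings [5,6], which gave $0.005c$ in Ref. [6]; (2) collisions, or capture by a defect, which can stop a pulse [6,7]; (3) the supersonic instability, which gave subsonic GASs from solitons already in the grating, with the sound speed raised to $0.2v_g$ [3]; and (4) side coupling from a non-Bragg fiber. By the last route Shnaiderman, Tasgal and Band [8] reached $0.0246c$, accompanied by radiation and faster solitons, and argued that zero velocity is out of reach. The journal version of their work adds a collision to stop the light [9]. All these results rest on simulations or perturbation theory. We know of none that takes an empty grating to a prescribed subsonic GAS.

We show that the device of Ref. [8] can do this, with the sound field treated exactly. Theorem 1 gives radiation-free launching at velocities down to $5.9\times10^{-5}c$ in silica, about 400 times slower than in Ref. [8]. Theorem 2 covers subsonic and standing solitons.

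Let $u,v$ be the forward and backward envelopes in the FBG, $a,b$ those in the non-Bragg fiber, and $w$ the density variation. With $D_\pm=\partial_t\pm\partial_z$ and $I=|u|^2+|v|^2$, the model of Ref. [8] is

$$D_+u=i(v+\phi_1u+\lambda a),\qquad D_+a=i\lambda u,\tag{1a}$$

$$D_-v=i(u+\phi_2v+\lambda b),\qquad D_-b=i\lambda v,\tag{1b}$$

$$w_{tt}-s^2w_{zz}-\Gamma w_{tzz}=-gs^2I_{zz},\tag{1c}$$

where $\phi_1=|u|^2+2|v|^2+w$ and $\phi_2=2|u|^2+|v|^2+w$. Lengths are in units of the inverse Bragg coefficient $1/\kappa$, and velocities in units of $v_g$. The silica data of Ref. [8], with $\kappa=2.7\,\mathrm{cm}^{-1}$, give the sound speed $s=2.85\times10^{-5}$, the viscosity $\Gamma=9\times10^{-13}$, and the ratio of electrostrictive to Kerr nonlinearity $g=0.30$. We assume only $0<s<1$, $\Gamma\ge0$ and $0\le g\le1$.

The coupling $\lambda(z)\ge0$ vanishes outside $[-\ell,0]$. We put $\Theta(z)=\int_{-\ell}^z\lambda$ and assume $\theta=\Theta(0)\in(0,\pi/2]$. The inputs are $a_{\rm in}=a(-\ell,t)$ and $b_{\rm in}=b(0,t)$. The limit $\ell\to0$ is the lumped coupler,

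$$u(0^+)=u(0^-)\cos\theta+ia_{\rm in}\sin\theta,\qquad v(0^-)=v(0^+)\cos\theta+ib_{\rm in}\sin\theta .\tag{2}$$

The optical equations are understood in integral form along characteristics. We write $\psi$ for the optical fields and $|\psi|$ for the largest of their moduli.

To describe the solitons, let $0<Q<\pi$, $\xi=z-\beta t$, $\gamma=(1-\beta^2)^{-1/2}$, $q=\sin Q$, $p=\gamma q$ and $\omega=\gamma^{-1}\cos Q$. The fields

$$U=\sqrt{1+\beta}\,f(\xi)e^{i\vartheta(\xi)-i\omega t},\qquad V=-\sqrt{1-\beta}\,\bar f(\xi)e^{i\vartheta(\xi)-i\omega t},\qquad w=W(\xi)$$

solve the uncoupled equations if $\vartheta'=\gamma^2\beta(\omega+W+2|f|^2)$ and

$$if'-\gamma\bar f+\gamma^2\left[\omega+W+(3-\beta^2)|f|^2\right]f=0,\qquad W-\nu W'=2g_\beta|f|^2 .\tag{3}$$

Here $g_\beta=gs^2/(s^2-\beta^2)$ and $\nu=\Gamma\beta/(s^2-\beta^2)$. The GAS [3] is the solution for $\nu=0$,

$$f=qN^{-1/2}\operatorname{sech}(p\xi-iQ/2),\qquad N=\gamma(3-\beta^2+2g_\beta)>0.\tag{4}$$

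It is exact when $\Gamma=0$ or $\beta=0$.

In Ref. [8] the inputs were found by running the equations backward in time. We instead integrate them in $z$, from the desired soliton toward the coupler, as in sidewise control of hyperbolic systems [10]. The main difficulty is the sound, which must still evolve forward in time.

Consider first the coupler. Along a right-moving characteristic, put $y=v+\phi_1u$ and require $u(-\ell)=0$. Variation of constants in Eq. (1a) gives, with $\Theta'=\Theta(z')$,

$$u(z)=u(0)\frac{\sin\Theta}{\sin\theta}+i\int_{-\ell}^0G(z,z')y(z')\,dz',\qquad
ia_{\rm in}\sin\theta=u(0)-i\int_{-\ell}^0\cos(\theta-\Theta')y\,dz',\tag{5}$$

$$G\sin\theta=\begin{cases}\sin(\theta-\Theta)\cos\Theta',&z'<z,\\ -\sin\Theta\cos(\theta-\Theta'),&z'>z.\end{cases}$$

The same formulas with $i\to-i$ give $v$ and $b(-\ell)$ along left-moving characteristics, with $v(-\ell)=0$. Note that $|G|\le1$.

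**Lemma 1.** *Regard Eqs. (1a,b) in the coupler as linear, with given real $\phi_j$ and with sources $ir_1,ir_2$ added to the $u,v$ equations. Let $\rho(z,t)>0$, and suppose that $|\phi_j|$ and $|D_\pm\ln\rho|$ are at most $\Lambda$, where $\Lambda\ge1$ and $\ell\Lambda\le1/10$. Prescribe $u=v=0$ at $z=-\ell$ and values $|u|,|v|\le e_1\rho$ at $z=0$, and let $|r_j|\le e_2\rho$. Then there is a unique solution of size $O(\rho)$, and $|\psi|\le C_\theta(e_1+\ell e_2)\rho$, with $C_\theta\ge1$ depending only on $\theta$.*

*Proof.* In the norm $\sup|\cdot|/\rho$, the integral operator in Eq. (5) has norm at most $2\Lambda\ell e^{0.1}<1/4$. The fields $a,b$ follow by quadrature. ∎

The solution does not depend on the weight, because a sum of two admissible weights is admissible. Without electrostriction, Eq. (5) already solves the launching problem, with explicit constants.

**Proposition.** *Let $g=0$, let $\lambda=\lambda_0$ be constant in the coupler, and suppose $H=\lambda_0^{-1}\tan(\theta/2)<1$. For any $0<\beta<1$ with*

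$$\max|U|^2<\frac{4(1-H)^3}{81H},$$

*there are exponentially decaying inputs for which $(u,v)=(U,V)$ on $z\ge0$ and $u=v=0$ on $z\le-\ell$, at all times.*

*Proof.* We have $\int|G|\,dz'=2\sin\Theta\sin(\theta-\Theta)/(\lambda_0\sin\theta)\le H$. Take $(U,V)$ as the data at $z=0$. The map defined by Eq. (5) preserves the ball $|u|,|v|\le A$ if $\max|U|+H(A+3A^3)\le A$, and contracts it if $H(1+9A^2)<1$. Both conditions hold for $A^2$ slightly below $(1-H)/9H$. The same estimate with a weight $e^{-\alpha|t|}$, for small $\alpha$, gives the decay. ∎

Here $\max|U|^2\le\frac43(1+\beta)\sin^2(Q/2)$. A flat coupler with the peak strength and area of Ref. [8] has $\theta=0.363$, length 3.6 mm and $H<1/2$. It launches every soliton with $Q\le0.18$ and $0<\beta\le0.1$. A 0.4 mm coupler of the same area covers all $Q\le\pi/2$ at these velocities.

We now restore the sound.

**Theorem 1.** *Let $\Gamma=0$. There is $\ell_0>0$, depending only on $Q$ and $\theta$, such that for every $\ell\le\ell_0$ and every velocity*

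$$3s/\sin Q\le\beta\le1/2,$$

*Eqs. (1) have a solution with these properties.*

1. *The fields $u,v,w$ tend to zero uniformly as $t\to-\infty$, and the inputs decay exponentially as $t\to\pm\infty$.*
2. *At all times, $u=v=0$ for $z\le-\ell$.*
3. *As $t\to+\infty$, $(u,v)-(U,V)$ tends to zero exponentially in $L^2$ and uniformly on the whole FBG, and $w-W\to0$ uniformly on $z\ge\beta t/2$.*

Thus all the light remaining in the FBG belongs to the soliton. The coupler need not be shortened as the velocity is lowered.

*Proof.* Constants $C,C_0,C_1$ depend only on $Q$ and $\theta$.

*Step 1: the sound.* The retarded solution of Eq. (1c) is

$$w=\frac{gs}2\int_0^\infty\left[I_z(z-s\tau,t-\tau)-I_z(z+s\tau,t-\tau)\right]d\tau .$$

Equations (1a,b) give $D_+|u|^2=F_1=-2\,\mathrm{Im}[\bar u(v+\lambda a)]$ and $D_-|v|^2=F_2=-2\,\mathrm{Im}[\bar v(u+\lambda b)]$. Writing $\partial_z$ as a combination of $D_\pm$ and the derivative along the sound ray, we obtain

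$$w=-\frac{gs^2I}{1-s^2}+\frac g2\sum_\pm\pm\int_{\pm(z-z')>0}\left[\frac{F_1}{1\mp s}-\frac{F_2}{1\pm s}\right]\!\left(z',t-\frac{|z-z'|}s\right)dz'.\tag{6}$$

This formula contains no derivatives. We use it to define $w$, and hence real potentials $\phi[\psi]$, for any trial field $\psi$ on $z\ge-\ell$. For the soliton on the whole line, it returns $W$.

Let $\phi^*$ be the potentials of the soliton. Let $\Psi$ be the soliton for $z\ge0$, continued into the coupler by Lemma 1 with potentials $\phi^*$. Then $|\Psi|\le C_0e^{-q|\xi|}$, with $C_0\ge1$. Put

$$\eta=\tfrac{11}2z-2q\beta t .$$

Since $q\beta\ge3s$, going back in time along either sound ray gives $d\xi\ge2|dz|$ and $d\eta\ge|dz|/2$.

For $z\ge0$, the potentials $\phi[\Psi]$ and $\phi^*$ differ only through the part $z'<0$ of Eq. (6), which is $O(e^{2q\beta(t-z/s)})$. In the coupler, both are $O(e^{2q\beta t})$. Therefore

$$|\phi[\Psi]-\phi^*|\le Ce^{-\eta}.\tag{7}$$

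*Step 2: a weighted space.* We use a weight of Bielecki's type [11],

$$\rho=\epsilon\exp\Big[R-\eta+K_2(R-\eta)_+-K_1\int_{-\infty}^\xi e^{-q|x|}dx\Big],$$

with $\epsilon\le1$. We choose $R>0$ so that $\epsilon e^{R-2K_1/q}\ge1$, which makes $e^{-\eta}\le\rho$. Along either light characteristic,

$$-\frac{d\ln\rho}{dz}\ge k=4+\tfrac12K_1e^{-q|\xi|}+4K_2\mathbf 1_{\eta<R}.\tag{8}$$

Backward along a sound ray, $\rho$ decreases at a rate of at least $1/2$ per unit length.

Let $X$ be the set of continuous fields on $z\ge-\ell$, with $a,b$ defined only in the coupler, such that

$$|\psi-\Psi|\le\rho\ \text{ everywhere},\qquad|\psi|\le Me^{-z}\ \text{ where }\eta<R .$$

Here $M\ge C_0+1$. The set is complete in the distance $m=\sup|\psi-\tilde\psi|/\rho$. For $\eta\ge R$, its members obey $|\psi|\le C_0e^{-q|\xi|}+\epsilon e^{R-\eta}$. Hence the integrals in Eq. (6) converge, and $|\phi[\psi]|$ is bounded by a constant depending only on $Q,\theta,M$.

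Backward sound rays that start in $\eta\ge R$ stay there. Equation (6) therefore gives

$$|\phi[\psi]-\phi[\tilde\psi]|\le CBm\rho,\qquad B=\begin{cases}1,&\eta\ge R,\\M,&\eta<R.\end{cases}\tag{9}$$

*Step 3: the iteration.* Define $\mathcal T\psi=\Psi+\delta$ as the solution of the linear Eqs. (1a,b) with potentials $\phi[\psi]$, with $\delta=O(\rho)$ and with $u=v=0$ at $z=-\ell$. The correction $\delta$ has the source $r=(\phi[\psi]-\phi^*)\Psi$.

For $z\ge0$ we integrate along characteristics from $z=+\infty$. Real potentials contribute only phase factors, so

$$|\delta u|\le\int_z^\infty(|\delta v|+|r_1|)\,dz',$$

and likewise for $\delta v$. By Eq. (8), the Neumann series converges, and $|r|\le e_0(k-1)\rho$ implies $|\delta|\le e_0\rho$. Lemma 1 continues the solution into the coupler.

If $\mathcal T\tilde\psi\in X$, the difference $\mathcal T\psi-\mathcal T\tilde\psi$ solves the same linear problem with source $(\phi[\psi]-\phi[\tilde\psi])\mathcal T\tilde\psi$. By Eqs. (7) and (9), both sources are bounded by

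$$C_1m\rho\left(e^{-q|\xi|}+\epsilon+M^2\mathbf 1_{\eta<R}\right),$$

where $C_1\ge1$, and $m$ is replaced by 1 for the first source. Choose

$$\epsilon=\frac1{2C_\theta C_1},\qquad K_1=8C_\theta C_1,\qquad K_2=C_\theta C_1M^2 .$$

The response is then at most $m\rho/4C_\theta$ for $z\ge0$. By Lemma 1 it is at most $m\rho/2$ in the coupler, once $\ell$ is small enough. So $\mathcal T$ preserves the first condition defining $X$. It is a contraction provided it also preserves the second.

*Step 4: the region behind the soliton.* Put $\tau=t+R/2q\beta$ and $c_0=0.48q\beta$. On the line $z=c_0\tau\ge0$ we have $\eta-R=0.64q\beta\tau$, and so

$$|\mathcal T\psi|\le C_0e^{q\xi}+e^{R-\eta}\le M'e^{-0.52q\beta\tau},\qquad M'=C_0e^{R/2}+1 .$$

Set $\alpha=q\beta/40$ and $h=M'e^{-(1+\alpha)z-\alpha\tau}$. On that line $h\ge|\mathcal T\psi|$, because $c_0+\alpha(1+c_0)\le0.511q\beta$.

Along both light characteristics, $-dh/dz\ge h$. Each of $|u|,|v|$ changes at a rate no larger than the other, whatever the sound field may be. Integrating inward from the line gives

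$$|\mathcal T\psi|\le h\qquad\text{for }0\le z\le c_0\tau.\tag{10}$$

This wedge contains the set $\{z\ge0,\ \eta<R\}$. Also $|\mathcal T\psi|\le M'$ on $z=0$ at all times, so Lemma 1 gives $|\mathcal T\psi|\le C_\theta M'$ in the coupler. Thus $M=C_\theta M'$ works. The same argument shows that $\Psi\in X$. The constants are fixed in the order $\epsilon,K_1,R,M,K_2,\ell_0$, so the choice is not circular.

The fixed point, extended by $u=v=0$ to $z<-\ell$, solves Eqs. (1). Property 1 follows from the bounds defining $X$, from Eq. (6), and from Lemma 1 with weight $e^{-\alpha|t|}$. In the wedge and the coupler, both the field and the soliton decay exponentially in time. Beyond the wedge, $|\psi-\Psi|$ and $|w-W|$ are $O(e^{R-\eta})$. This proves property 3. ∎

The soliton in Theorem 1 outruns the sound made at the coupler. A subsonic soliton cannot, so that sound must be cancelled. For this we use the half $z<0$ of the FBG, which has so far been dark. A beam tuned far from the band gap crosses it freely. Where the beam begins, at the coupler, its intensity jumps, and the jump radiates sound with a waveform that we can choose.

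**Theorem 2.** *Let $\Gamma>0$, let the coupler be lumped, and let the FBG be initially dark and at rest.*

*(a) Let $0<\beta<1$, $\beta\ne s$, $N>0$ and $d>0$. There are $C,\nu_0>0$, independent of $\Gamma$ and uniform as $\beta\to0$, such that the following holds if $|\nu|\le\nu_0$. For suitable inputs of finite duration and a constant $w_0$, throughout $0\le t\le d/\beta$,*

$$|(u,v)-e^{iw_0t}(U,V)|\le C|\nu|\quad(z>0),\qquad|w-w_0-W|\le C|\nu|\quad(0<z<2d),$$

*where $(U,V,W)$ is the GAS (4).*

*(b) Let $\varepsilon,T_1>0$, and let $d$ be sufficiently large. There are a time $T$ and inputs of finite duration, vanishing for $t>T$, with the following property. For all $z$ and all $T\le t\le T+T_1$, the fields $u,v,w$ are within $\varepsilon$ of a standing GAS with parameter $Q$ centered at $z=d$.*

A uniform density offset $w_0$ only shifts the optical frequency. The error in part (a) comes from viscosity, which prevents a moving GAS from being an exact solution. For silica, $|\nu|\lesssim2\times10^{-8}$ when $\beta\le s/2$ or $\beta\ge2s$.

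The proof uses the norm $\|\cdot\|=\|\cdot\|_2+\|\cdot\|_\infty$ in $z$, and two linear estimates.

**Lemma 2.** *(i) For $\Gamma>0$, the retarded solution of Eq. (1c) is $w=\mathcal AI=\int_0^\infty\mathcal K(\tau)I(t-\tau)\,d\tau$. The operator $\mathcal K(\tau)$ has norm at most $C$ in $L^2$, $C(1+\tau)$ in $\|\cdot\|$, and $Ce^{C\tau}$ in $L^\infty$.*

*(ii) On $z>0$, with real potentials and $u(0,t)=0$, the optical propagator over a time $\tau$ has norm at most $C(1+\tau)$ in $\|\cdot\|$, independently of the potentials.*

*Proof.* (i) Let $Y$ solve the free acoustic equation with $Y=0$ and $Y_t=y$ at $t=0$. Put $Z=Y_{zz}$, so that $\mathcal Ky=-gs^2Z$. Then

$$\Gamma Z+s^2\int_0^tZ\,dt'=Y_t-y,\qquad Y_t=e^{\Gamma t\partial_z^2}y+s^2\int_0^te^{\Gamma(t-t')\partial_z^2}Z\,dt'.\tag{11}$$

Solving the first relation bounds $Z$ by $(2/\Gamma)\sup_{t'\le t}\|Y_t-y\|$, with the norm taken in $L^2$ or in $L^\infty$. Each Fourier mode of $Y$ is a damped oscillator, so $\|Y_t\|_2\le\|y\|_2$. The second relation then gives $\|Y_t\|_\infty\le\|y\|_\infty+Ct^{3/4}\|y\|_2$. Using it in $L^\infty$ instead, with Gronwall's inequality, gives the last bound.

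(ii) This is the standard flux argument [12]. The conservation law $I_t+(|u|^2-|v|^2)_z=0$ shows that $\int I\,dz$ does not increase. It also bounds $2\int|v|^2dt$ along any right-moving characteristic by the initial energy. Since $|D_+|u||\le|v|$, the Cauchy–Schwarz inequality bounds $u$. The argument for $v$ is the same. ∎

With bounded inputs, $|\psi|$ grows at most exponentially, whatever the potentials. Lemma 2(i) and Picard iteration therefore give unique global solutions. On finite time intervals these depend Lipschitz-continuously on the inputs, in the supremum norm.

*Proof of Theorem 2.* Put $T'=(d+1)/\beta$ and $\sigma=p\beta$.

*Step 1: a viscous traveling wave.* Let $\zeta(\xi)$ be a smooth cutoff, equal to 1 for $\xi\ge-d-1$ and to 0 for $\xi\le-d-2$. Put

$$\tilde I=2\zeta|f|^2,\qquad W=g_\beta\int_0^\infty e^{-x}\tilde I(\xi+\nu x)\,dx,$$

so that $W-\nu W'=g_\beta\tilde I$. We solve the first of Eqs. (3), with this $W$, on $\xi\ge-d-2$.

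For $\nu=0$ it has a solution $f_0$ that equals the GAS on $\xi\ge-d-1$. Seek $f=f_0+y$ in the norm $\sup e^{2p\xi}(|y|+|y'|)$. The linearization at $f_0$ has exponents $\pm p$ at $+\infty$, so integration from $+\infty$ inverts it in this class. The viscous term is $\gamma^2\nu W'f$, whose size and Lipschitz constant are $O(\nu)$. The contraction principle gives $y=O(\nu)$ for $|\nu|\le\nu_0$, uniformly as $\beta\to0$.

In the rest of the proof, $\Psi=(U,V)$ and $W$ denote this wave. It solves the uncoupled equations exactly for $z\ge0$ and $t\le T'$, and it is within $O(\nu)$ of the GAS there. On $z>0$ it satisfies $\|\Psi(t)\|\le Ce^{\sigma t}$. The function $I_0(t)=\tilde I(-\beta t)$ is smooth and rapidly decreasing.

*Step 2: cancelling the sound.* Transform in time, with $\partial_t\to i\Omega$, and approach real $\Omega$ from below. Put $S=\sqrt{s^2+i\Gamma\Omega}$ and $\mu=i\Omega/S$, so that $\operatorname{Re}\mu\ge0$. The retarded solution of Eq. (1c) is

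$$\hat w=\frac{gs^2}{S^2}\Big[\hat I-\frac\mu2\int e^{-\mu|z-z'|}\hat I(z')\,dz'\Big].$$

For the truncated wave $I=I_0(t-z/\beta)\mathbf 1_{z>0}$, this gives

$$\hat w=\begin{cases}\dfrac{gs^2\hat I}{S^2-\beta^2}+\dfrac{gs^2}{2S^2}\,\dfrac{\beta\hat I_0}{\beta-S}\,e^{-\mu z},&z>0,\\[3mm]-\dfrac{gs^2}{2S^2}\,\dfrac{\beta\hat I_0}{\beta+S}\,e^{\mu z},&z<0.\end{cases}\tag{12}$$

The first term is $\hat W$, and the second is the unwanted sound.

A left-moving beam $I=P(t+z)\mathbf 1_{z<0}$ is the mirror image of this case, with $\beta=1$. On $z>0$ it produces

$$\hat w_P=-\frac{gs^2}{2S^2}\,\frac{\hat P}{1+S}\,e^{-\mu z}.\tag{13}$$

The unwanted sound therefore cancels exactly for $P=P_1$, where

$$\hat P_1=\frac{\beta(1+S)}{\beta-S}\,\hat I_0 .\tag{14}$$

The multiplier is smooth and bounded because $\beta\ne s$. Hence $P_1$ is real and rapidly decreasing.

An intensity cannot be negative, so we add a constant bias and then truncate:

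$$P(t)=[P_0+P_1(t)]\,\chi(t/T_0),\qquad P_0=\max|P_1| .$$

Here $\chi\ge0$ is smooth, supported in $[-1,1]$, and equal to 1 near zero. As $T_0\to\infty$, $\hat P$ stays bounded in $L^1$, and the bias concentrates at $\Omega=0$. By Eq. (13),

$$e_P:=w_P-w_{P_1}-w_0\to0,\qquad w_0=-\frac{gP_0}{2(1+s)},\tag{15}$$

boundedly, and uniformly on compact sets of $(z,t)$ with $z\ge0$.

*Step 3: starting from a dark fiber.* Solve the optical equations on $z>0$, with $\psi=0$ before $t_0=-T_0$, and with

$$u(0^+,t)=U(0,t)e^{iw_0t}\quad(t>t_0),\qquad w=\mathcal A[I\mathbf 1_{z>0}]+w_P .$$

Let $\delta=\psi-e^{iw_0t}\Psi$. By Step 2,

$$w-W-w_0=\mathcal A[(I-\tilde I)\mathbf 1_{z>0}]+e_P\qquad(z>0).\tag{16}$$

For $t>t_0$, $\delta$ solves the linear problem of Lemma 2(ii), with the true potentials $\phi$ and the source $(\phi-\phi^*-w_0)e^{iw_0t}\Psi$. Here $\phi^*$ denotes the potentials of the traveling wave.

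Put $E(t)=\sup_{t'\le t}e^{-\sigma t'/2}\|\delta(t')\|$. While $E\le1$ and $t\le T'$, Lemma 2(i) bounds the first term of Eq. (16) by $Ce^{\sigma t}E(t)$. The differences of the Kerr terms obey the same bound. Duhamel's formula, with $1+\tau\le Ce^{\sigma\tau/2}$, gives

$$E(t)\le Ce^{\sigma t_0/2}+C\int_{-\infty}^{T'}e^{-\sigma t'/2}\|e_P\Psi\|\,dt'+C\int_{t_0}^te^{3\sigma t'/2}E(t')\,dt',$$

with $C$ independent of $T_0$. As $T_0\to\infty$, the first two terms vanish, the second by Eq. (15) and dominated convergence. The coefficient in the last term is integrable at $-\infty$. Gronwall's inequality therefore keeps $E\le1$ and gives $E(T')\to0$. Equation (16) gives the corresponding convergence of $w$.

*Step 4: producing the beam.* Fix $T_0$. Solve the full equations on both half-lines, with $u(0^+,t)$ as above and

$$v(0^-,t)=\sqrt{P(t)}\,e^{-i\Delta t}.$$

Define $a_{\rm in},b_{\rm in}$ from this solution by Eq. (2), and switch them off after $T'$.

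As a comparison field, take the solution of Step 3 on $z>0$. On $z<0$, take

$$u=0,\qquad v=\sqrt{P(t+z)}\,e^{-i\Delta(t+z)+i\varphi},\qquad D_-\varphi=P(t+z)+w,\qquad\varphi(0,t)=0 .$$

Its density $w$ is the response to its own intensity and does not depend on $\Delta$. By Eq. (11), this density is continuous on $z\le0^-$.

The comparison field satisfies every equation except the $u$ equation on $z<0$. In integral form, the residual is $i\int v\,dt'$ along a right-moving characteristic. Its integrand is a uniformly continuous amplitude times $e^{-2i\Delta t'}$. The residual thus tends to zero uniformly as $\Delta\to\infty$, by the Riemann–Lebesgue lemma.

All fields are bounded independently of $\Delta$. By Lemma 2(i) and Gronwall's inequality, the true solution approaches the comparison field uniformly for $t\le T'$. Taking first $T_0$ and then $\Delta$ large proves part (a).

*Step 5: standing solitons.* Fix $d$ and let $\beta\to0$, so that $\nu=O(\beta)$. For each $\beta$, take $T_0$ and $\Delta$ so large that the errors in Steps 3 and 4 tend to zero as well.

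The norm $\|\hat I_0\|_{L^1}$ is unchanged by rescaling time, so it stays bounded. Equation (14) then gives $P_0=O(\beta)$ and $\|\hat P\|_{L^1}=O(\beta)$. By Eq. (12) and its mirror image, the density on $z<0$ is $O(\beta)$. So are $w_0$, $w_P$ and $w_{P_1}$, uniformly on $z>0$. The auxiliary beam has amplitude $O(\sqrt\beta)$.

Put $T=d/\beta$. During $[T,T+T_1]$ the wave moves only a distance $\beta T_1$. On the whole FBG, the solution is then within $O(e^{-qd})+o(1)$ of a standing GAS centered at $d$. By Eq. (2), the inputs in this interval are also $O(e^{-qd})+o(1)$.

Switching the inputs off at $T$ changes the solution by at most a constant times their size. This constant depends on $T_1$ but not on $d$ or $\beta$, because the two solutions agree before $T$ and are uniformly bounded on $[T,T+T_1]$. Choosing $d$ large and then $\beta$ small proves part (b). ∎

In the limits taken above, the inputs approach the explicit forms

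$$a_{\rm in}=\frac{U(0,t)e^{iw_0t}}{i\sin\theta},\qquad b_{\rm in}=\frac{\sqrt{P(t)}\,e^{-i\Delta t}-V(0,t)e^{iw_0t}\cos\theta}{i\sin\theta}.$$

The forward pulse feeds the soliton. The backward input cancels the soliton's leakage into $z<0$ and supplies the auxiliary beam.

Theorem 2 also holds for sufficiently short couplers of nonzero length, up to an additional error that is arbitrarily small in $L^2$. To see this, rotate $(u,a)$ by $e^{-i\Theta(z)\sigma_x}$ and $(v,b)$ by $e^{i\Theta(z)\sigma_x}$, where $\sigma_x$ is the Pauli matrix. This removes $\lambda$ from Eqs. (1) and leaves bounded coefficients that depend on $\Theta$. For fixed inputs, the fields are bounded on finite time intervals, uniformly in $\ell$. Since $\Theta-\theta\mathbf 1_{z>0}\to0$ in $L^2$ as $\ell\to0$, Lemma 2(i) and Gronwall's inequality give convergence to the lumped solution.

We now state the limits of these results. They concern Eqs. (1), which omit absorption, Brillouin scattering and nonlinearity in the feed fiber. In a real device the detuning $\Delta$ must also stay within the range of the envelope approximation. We have not evaluated $\ell_0$, $\nu_0$, $T_0$ or $\Delta$, and only the Proposition gives numerical coupler lengths. In particular, we do not claim that the coupler of Ref. [8] is short enough for the two theorems.

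The theorems show that suitable inputs exist. They do not prove stability or give tolerances, and the slowest launches may be very sensitive to errors. Part of the range of Theorem 1 lies where simulations find the supersonic instability [3,4]. The standing soliton of Theorem 2 is obtained to any accuracy for any finite time, rather than exactly and forever.

Slowness also costs energy. For $g=0$ and a lumped coupler, Eq. (2) shows that the soliton receives the fraction

$$\frac{2\beta\sin^2\theta}{1+\beta+(1-\beta)\cos^2\theta}$$

of the input. The rest leaves through the non-Bragg fiber. The peak input power, however, stays bounded as $\beta\to0$.

In summary, inter-fiber coupling imposes no lower limit on the velocity of gap-acoustic solitons in this model. Two pulses launch an exact soliton without optical radiation at velocities down to three times the speed of sound. An auxiliary beam shaped according to Eq. (14) removes the acoustic obstacle below that range, and gives subsonic and standing solitons in a uniform grating, with no collision or trapping defect.
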